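\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\def\B{{\mathbb{B}}}
\def\C{{\mathbb{C}}}
\def\N{{\mathbb{N}}}
\def\Q{{\mathbb{Q}}}
\def\cO{{\mathcal{O}}}
\def\cV{{\mathcal{V}}}
\def\cW{{\mathcal{W}}}
\def\cX{{\mathcal{X}}}
\def\cP{{\mathcal{P}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}

\begin{document}

\title[Wild boundary behaviour from Runge's theorem]{Wild boundary behaviour in pseudoconvex domains from Runge's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a pseudoconvex domain in $\C^N$. Charpentier and Kosi\'nski proved that the holomorphic functions on $D$ with maximal cluster set along every finite length path to the boundary form a residual, densely lineable and spaceable set. We give a short proof in which the construction of a labyrinth is replaced by an arbitrary finite cover of a spherical shell by small caps, and the only holomorphic approximation theorem is Runge's, in one variable. The same tools yield their theorem on almost everywhere approximation of measurable boundary functions, and extend it to all pseudoconvex domains and all probability measures on the boundary.
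\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a domain in $\C^N$, with boundary $bD$, and let $\cO(D)$ be the Fr\'echet space of holomorphic functions on $D$. We write $\B_N$ for the open unit ball of $\C^N$. By a \emph{finite length path to $bD$} we mean a continuous map $\gamma:[0,1)\to D$ of finite length whose limit at $1$ lies in $bD$. A set $\cX\subset\cO(D)$ is \emph{residual} if it contains a dense $G_\delta$ set, \emph{densely lineable} if $\cX\cup\{0\}$ contains a dense vector subspace, and \emph{spaceable} if $\cX\cup\{0\}$ contains a closed subspace of infinite dimension.

The unit disc carries holomorphic functions which cluster at every complex number along every path to the boundary; see Boivin, Gauthier and Paramonov \cite{BGP} for a much more general result. When $N\geq2$, every function in $\cO(\B_N)$ is constant along some path to the sphere \cite{GS}, so the class of paths has to be restricted. In 2015, Globevnik \cite{G1} found a function in $\cO(\B_N)$ which is unbounded along all finite length paths to the boundary, and he then did the same in every pseudoconvex domain \cite{G2}. In 2019, Charpentier and Kosi\'nski obtained the following stronger result \cite[Theorem A]{CK}. Our first purpose is to give it a short and elementary proof.

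\begin{thmA}
Let $D\subset\C^N$ be a pseudoconvex domain. Denote by $\cV$ the set of all $f\in\cO(D)$ such that, whenever $\gamma$ is a finite length path to $bD$ and $c\in\C$, one has $f(\gamma(r_n))\to c$ for some sequence $r_n\to1$ in $[0,1)$. Then $\cV$ is residual, densely lineable and spaceable in $\cO(D)$.
\end{thmA}

The earlier arguments begin by building a \emph{labyrinth}: a holomorphically convex system of obstacles which no short path to the boundary can avoid. Globevnik obtained one from convex polytopes. Alarc\'on, Globevnik and L\'opez \cite{AGL} found a simpler one, made of disjoint balls in hyperplanes tangent to spheres. It requires nets on the sphere which split, at every scale, into a bounded number of well separated sets, and a matching choice of radii. The proof in \cite{CK} quotes the labyrinths of \cite{CK0}, which are derived from those of \cite{AGL} through the exposing theorem of Diederich, Forn\ae ss and Wold \cite{DFW}. The shortest route that we know in the literature is that of Alarc\'on and Forstneri\v c \cite[Section 2]{AF}. They embed $D$ properly in a Euclidean space, take there the labyrinth of \cite{AGL}, which is polynomially convex by Kallin's lemma, and apply Oka--Weil approximation. The survey \cite{Ala} describes these developments.

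We do not build any obstacles. We cover a spherical shell by finitely many small caps, with no condition on their number or on their overlaps. Starting from the constant function $1$, we cut the caps off one at a time, from the inside out, by multiplying with Runge polynomials. Each cut leaves a thin slab on which the product is not controlled, but the later cuts erase all of this slab except a small piece, almost tangent to a sphere. A path which stays in these pieces must be long in order to cross the shell. This is Lemma \ref{main}, and it is the only geometric step in the paper.

The statement of that lemma is a variant of \cite[Lemma 2.1]{G2}; the contribution here is its proof. Several ingredients are borrowed. The use of Runge's theorem across successive real hyperplanes comes from \cite{GS,G1,G2}, and the passage from a shell to $D$ by a holomorphic map comes from \cite{G2}. Tangent balls ordered by their distance to the origin appear in \cite{AGL}. There the paths have to avoid them, whereas here the paths are confined to them. The Pythagorean estimate for almost tangential motion has been standard since Nadirashvili's work \cite{Nad}.

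\medskip

Our second purpose concerns the other main result of \cite{CK}, which extends to strictly pseudoconvex domains a theorem proved by Bayart \cite{Bay} for the ball in 2005. We obtain it in a more general form.

\begin{thmB}
Let $D\subset\C^N$ be a pseudoconvex domain, $\mu$ a Borel probability measure on $bD$, and $\gamma_j:bD\to D$, $j\geq1$, Borel maps such that $\gamma_j(x)\to x$ for $\mu$-almost every $x$. Denote by $\cW$ the set of all $f\in\cO(D)$ such that every measurable function $bD\to\C$ is the $\mu$-almost everywhere limit of a subsequence of $(f\circ\gamma_j)$. Then $\cW$ is residual, densely lineable and spaceable in $\cO(D)$.
\end{thmB}

Theorem B of \cite{CK} is the case where $D$ is strictly pseudoconvex, $\mu$ is the normalized surface measure and $\gamma_j=\gamma(\cdot,r_j)$, for a sequence $r_j\to1$ and a suitable $\mathcal C^1$ family of curves $\gamma(x,\cdot)$ ending transversally at $x$. Its proof there also relies on \cite{DFW}, which we do not need. We do not treat the complementary results of \cite{CK} on the ball.

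Section \ref{background} lists the classical facts on which everything rests. Theorem A is proved in Section \ref{secA} and Theorem B in Section \ref{secB}. The assertions about subspaces follow in both cases from Proposition \ref{linear}, which replaces the inductive constructions and the basic sequences of \cite{CK}.

\section{Background}\label{background}

From now on $D$ is a pseudoconvex domain in $\C^N$. By the solution of the Levi problem \cite[Chapters II and IV]{Horm}, the hull
\[
\widehat K=\Big\{z\in D:\ |g(z)|\leq\sup_K|g|\text{ for all }g\in\cO(D)\Big\}
\]
of every compact set $K\subset D$ is compact. No other property of $D$ will be used. The next lemma is only a reformulation of the definition of the hull.

\begin{lemma}\label{map}
If $K\subset D$ and $E\subset D\setminus\widehat K$ are compact, there are $M\geq1$ and a holomorphic map $G:D\to\C^M$ with $|G|\leq1$ on $K$ and $|G|>3$ on $E$.
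\end{lemma}

\begin{proof}
For each $z\in E$ there is $g\in\cO(D)$ with $\sup_K|g|<1<|g(z)|$. Finitely many of these functions, say $g_1,\dots,g_M$, satisfy $\min_E\max_i|g_i|>1$. Take $G=(g_1^n,\dots,g_M^n)$ with $n$ large.
\end{proof}

The union of the disjoint convex sets $\{|w|\leq n,\ \re w\leq0\}$ and $\{|w|\leq n,\ \re w\geq1/n\}$ has connected complement in $\C$. Runge's theorem therefore gives a polynomial $p_n$ within $1/n$ of $1$ on the first set and within $1/n$ of $0$ on the second. Thus
\begin{equation}\label{runge}
\begin{aligned}
p_n&\to1\quad\text{uniformly on compact subsets of }\{\re w\leq0\},\\
p_n&\to0\quad\text{uniformly on compact subsets of }\{\re w>0\}.
\end{aligned}
\end{equation}
We shall compose these polynomials with the affine functions
\[
\ell_a(z)=\langle z-a,a\rangle=\sum_{i=1}^M(z_i-a_i)\overline{a_i},\qquad a\in\C^M,\ |a|>1.
\]
The hyperplane $\{\re\ell_a=0\}$ is tangent at $a$ to the sphere of radius $|a|$. We have $\re\ell_a<0$ on $\overline{\B}_M$, and
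\begin{equation}\label{pyth}
|z|^2=|a|^2+2\re\ell_a(z)+|z-a|^2,\qquad z\in\C^M.
\end{equation}

Finally, spaceability will come from Hadamard's gap theorem \cite[Theorem 16.6]{Rudin}.

\begin{thm}\label{hadamard}
If a power series $\sum_{k\geq0}b_kw^{2^k}$ has radius of convergence $R\in(0,\infty)$, then its sum cannot be continued analytically across any point of the circle $|w|=R$.
\end{thm}

\section{Proofs of Theorems A and B}

We prove residuality for maps with values in $\C^d$. This changes nothing in the arguments, and it makes dense lineability immediate.

\subsection{Maximal cluster sets along finite length paths}\label{secA}

Let $\cV_d$ be the set of all $f\in\cO(D)^d$ which send every finite length path to $bD$ onto a dense subset of $\C^d$. The tails of such a path are again, after reparametrization, finite length paths to $bD$. Hence $\cV_1=\cV$, and the first assertion of Theorem A is the case $d=1$ of the following.

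\begin{thm}\label{resA}
For every $d\geq1$, the set $\cV_d$ is residual in $\cO(D)^d$.
\end{thm}

The proof rests on the next lemma.

\begin{lemma}\label{main}
Let $M\geq1$ and $L,\epsilon>0$. There is a polynomial $P$ on $\C^M$ such that $|P-1|<\epsilon$ on $\overline{\B}_M$, and such that every path of length at most $L$ from $\overline{\B}_M$ to $\{|z|\geq3\}$ contains a point where $|P|<\epsilon$.
\end{lemma}

\begin{proof}
Put $\delta=1/L$ and $S=\{2\leq|z|\leq3\}$. The open caps
\[
C_a=\{z:\ \re\ell_a(z)>0,\ |z|^2<|a|^2+\delta^2\},\qquad |a|>1,
\]
cover $S$, because a point $z\in S$ lies in $C_{tz}$ when $t<1$ is close to $1$. Take any finite subcover $C_{a_1},\dots,C_{a_m}$, numbered so that $|a_1|\leq\dots\leq|a_m|$, and write $\ell_j=\ell_{a_j}$.

Set $P_0=1$ and, successively, $P_j=P_{j-1}\cdot(p_{n_j}\circ\ell_j)$. By \eqref{runge} we can choose $n_j$ so large that, in the ball $\{|z|\leq3\}$,
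\begin{equation}\label{cut}
|P_j-P_{j-1}|<\frac\epsilon m\ \text{ where }\re\ell_j\leq0,
\qquad
|P_j|<\frac\epsilon m\ \text{ where }\re\ell_j\geq\frac1m.
\end{equation}
Let $P=P_m$. On $\overline{\B}_M$ the first inequality applies for all $j$, so $|P-1|<\epsilon$ there.

We claim that every $z\in S$ with $|P(z)|\geq\epsilon$ lies in one of the open sets
\[
T_j=\Big\{z:\ 0<\re\ell_j(z)<\frac1m,\ |z-a_j|<\delta\Big\},\qquad j=1,\dots,m.
\]
Indeed, $z$ lies in some cap $C_{a_i}$. Let $j\geq i$ be the \emph{last} index with $\re\ell_j(z)>0$. If we had $\re\ell_j(z)\geq1/m$, then \eqref{cut} would give
\[
|P(z)|\leq|P_j(z)|+\sum_{k>j}|P_k(z)-P_{k-1}(z)|<\epsilon.
\]
So $\re\ell_j(z)<1/m$. Moreover, by \eqref{pyth} and the ordering of the caps,
\[
|z-a_j|^2\leq|z|^2-|a_j|^2\leq|z|^2-|a_i|^2<\delta^2.
\]
This proves the claim. From \eqref{pyth} we also get
\begin{equation}\label{flat}
|w|^2-|z|^2\leq\frac2m+2\delta|w-z|\qquad\text{for }z,w\in T_j.
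\end{equation}

Suppose now that $|P|\geq\epsilon$ along a path as in the statement. It has a subpath $\sigma:[0,1]\to S$ with $|\sigma(0)|=2$ and $|\sigma(1)|=3$, and $\sigma$ is covered by the sets $T_j$. For every sufficiently fine subdivision $0=t_0<\dots<t_k=1$, any two consecutive points $z_{i-1}=\sigma(t_{i-1})$ and $z_i=\sigma(t_i)$ lie in a common $T_j$. Among all subdivisions with this last property, choose one with $k$ minimal. No $T_j$ can serve for two different pairs, since we could then delete the subdivision points in between. Hence $k\leq m$, and \eqref{flat} yields
\[
5=\sum_{i=1}^k\big(|z_i|^2-|z_{i-1}|^2\big)\leq\frac{2k}m+2\delta L\leq4,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{resA}]
Let $(K_n)$ be an increasing sequence of non-empty compact sets with union $D$. Let $\cP_n$ be the family of paths to $bD$ which start in $K_n$ and have length at most $n$. For $c\in\C^d$, let $A(c,n)$ be the set of all $f\in\cO(D)^d$ such that $|f-c|<1/n$ on some compact set $\Gamma\subset D$ meeting every path in $\cP_n$. This set is open, since the same $\Gamma$ works for all maps close to $f$.

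To see that it is dense, fix $h\in\cO(D)^d$ and a compact set $K$ with $K_n\subset K\subset D$. Choose an open set $U$ with $\widehat K\subset U\Subset D$, and let $G$ be given by Lemma \ref{map} for $E=bU$. On the compact set $\overline U$ the map $G$ is Lipschitz, say with constant $\Lambda>0$. Given $\epsilon>0$, take $P$ from Lemma \ref{main} with $L=\Lambda n$, and put
\[
f=c+(P\circ G)(h-c),\qquad \Gamma=\{z\in\overline U:\ |P(G(z))|\leq\epsilon\}.
\]
Stop a path in $\cP_n$ when it first reaches $bU$. Its image under $G$ has length at most $L$ and goes from $\overline{\B}_M$ to $\{|z|\geq3\}$. So the path meets $\Gamma$. With $C=\max_{\overline U}|h-c|$, which does not depend on $\epsilon$, we have
\[
|f-h|\leq C\epsilon\ \text{ on }K,\qquad |f-c|\leq C\epsilon\ \text{ on }\Gamma.
\]
For small $\epsilon$, the map $f$ thus belongs to $A(c,n)$ and is as close to $h$ on $K$ as we wish.

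By Baire's theorem, the intersection of the sets $A(c,n)$ over $n\geq1$ and $c\in(\Q+i\Q)^d$ is a dense $G_\delta$ set. It is contained in $\cV_d$, because each finite length path to $bD$ belongs to $\cP_n$ for all large $n$.
\end{proof}

The rest of Theorem A follows from a general observation. Composition with entire functions and the choice of a generic sequence are known ways of producing algebras of universal functions, see \cite{BP} and \cite[Section 2]{CMM}, and gap series are a familiar device in lineability (for which we refer to \cite{Aron}). Here the gaps ensure that limits of entire functions of $f$ are still entire functions of $f$.

\begin{prop}\label{linear}
For each $d\geq1$ let $\cX_d$ be a residual subset of $\cO(D)^d$. Assume that $\Phi\circ f\in\cX_1$ whenever $f\in\cX_d$ and $\Phi:\C^d\to\C$ is a non-constant entire function, and that $\cX_1$ contains an unbounded function. Then $\cX_1$ is densely lineable and spaceable.
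\end{prop}

\begin{proof}
(1) We work in the Fr\'echet space $\cO(D)^{\N}$ of sequences $(f_n)_{n\geq1}$. For each $d$, the condition $(f_1,\dots,f_d)\in\cX_d$ defines a residual set. The sequences with a term in a given non-empty open subset of $\cO(D)$ form a dense open set, and $\cO(D)$ has a countable base. By Baire's theorem, some sequence $(f_n)$ is dense in $\cO(D)$ and satisfies $(f_1,\dots,f_d)\in\cX_d$ for all $d$. Taking for $\Phi$ the non-zero linear forms, we see that its span lies in $\cX_1\cup\{0\}$.

\medskip

\noindent(2) Let $f\in\cX_1$ be unbounded. Then $f$ is an open map and $\Omega=f(D)$ is an unbounded domain in $\C$. After adding a constant to $f$, we may assume that $0\in\Omega$. Let $Y$ be the closed subspace of $\cO(\Omega)$ consisting of the functions whose Taylor series at $0$ has the form $\sum_{k\geq0}b_kw^{2^k}$, and set
\[
Z=\{\varphi\circ f:\ \varphi\in Y\}.
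\]
The space $Z$ contains the linearly independent functions $f^{2^k}$. It is closed in $\cO(D)$. Indeed, as $f$ is open, every compact subset of $\Omega$ is contained in the image of a compact subset of $D$, so $(\varphi_n)$ converges in $\cO(\Omega)$ whenever $(\varphi_n\circ f)$ converges in $\cO(D)$.

It now suffices to show that every $\varphi\in Y$ extends to an entire function: since $\varphi(0)=0$, this gives $Z\subset\cX_1\cup\{0\}$. Suppose that the Taylor series of $\varphi$ has a bounded disc of convergence $\Delta$. Its sum equals $\varphi$ on the component $\Omega'$ of $\Omega\cap\Delta$ containing $0$. As $\Omega$ is connected and unbounded, $\Omega'$ has a boundary point $w_0\in\Omega$, and necessarily $w_0\in b\Delta$. If $\Delta_0\subset\Omega$ is an open disc centred at $w_0$, then the convex set $\Delta_0\cap\Delta$ meets $\Omega'$ and so lies in it. Thus $\varphi|_{\Delta_0}$ continues the sum of the series across $w_0$, contrary to Theorem \ref{hadamard}.
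\end{proof}

\begin{proof}[End of the proof of Theorem A]
By Liouville's theorem, a non-constant entire function $\Phi$ on $\C^d$ has dense range. It therefore sends dense sets onto dense sets, and $\Phi\circ f\in\cV$ for all $f\in\cV_d$. If $D\neq\C^N$, some line segment is a finite length path to $bD$, so all elements of $\cV$ are unbounded. If $D=\C^N$, then $\cV=\cO(D)$. In both cases Proposition \ref{linear} applies to $\cX_d=\cV_d$.
\end{proof}

\subsection{Almost everywhere approximation on the boundary}\label{secB}

Let $\mu$ and $(\gamma_j)$ be as in Theorem B. We denote by $L^0_d$ the space of measurable maps $bD\to\C^d$, modulo equality almost everywhere, with the metric of convergence in measure
\[
\rho(u,v)=\int_{bD}\min(1,|u-v|)\,d\mu.
\]
Let $\cW_d$ be the set of all $f\in\cO(D)^d$ such that $\{f\circ\gamma_j:\ j\geq n\}$ is dense in $L^0_d$ for every $n$. Almost everywhere convergence implies convergence in measure, and the converse holds along a subsequence. Hence $\cW_1=\cW$.

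\begin{thm}\label{resB}
For every $d\geq1$, the set $\cW_d$ is residual in $\cO(D)^d$.
\end{thm}

We first check that only polynomial targets need to be considered.

\begin{lemma}\label{poly}
The polynomial maps $\C^N\to\C^d$ with coefficients in $\Q+i\Q$ are dense in $L^0_d$.
\end{lemma}

\begin{proof}
We may assume that $d=1$. The closure of these polynomials in $L^0_1$ is an algebra containing all complex polynomials. By \eqref{runge}, for real $t$ the polynomials $p_n(z_k-t)$ and $p_n(-iz_k-t)$ converge at every point to the indicator functions of $\{\re z_k\leq t\}$ and $\{\im z_k\leq t\}$. The algebra therefore contains the indicator functions of all half-open boxes in $\mathbb R^{2N}$ with sides parallel to the axes. These span a dense subspace of $L^0_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{resB}]
For a polynomial map $q$ and $n\geq1$, set
\[
B(q,n)=\bigcup_{j\geq n}\Big\{f\in\cO(D)^d:\ \rho(f\circ\gamma_j,q)<\frac1n\Big\}.
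\]
This set is open, since each map $f\mapsto f\circ\gamma_j$ is continuous by dominated convergence. In view of Lemma \ref{poly} and Baire's theorem, we only have to show that it is dense.

Fix $h\in\cO(D)^d$ and a compact set $K\subset D$. Since $\gamma_j(x)\to x$ almost everywhere and $\widehat K$ is compact in $D$, both $\rho(q\circ\gamma_j,q)$ and $\mu(\gamma_j^{-1}(\widehat K))$ tend to $0$. The open set $D\setminus\widehat K$ is an increasing union of compact sets. So we can choose first $j\geq n$, and then a compact set $E\subset D\setminus\widehat K$, such that
\begin{equation}\label{choice}
\rho(q\circ\gamma_j,q)+\mu\big(\gamma_j^{-1}(D\setminus E)\big)<\frac1n.
\end{equation}
Let $G$ be given by Lemma \ref{map}. Every $z\in G(E)$ satisfies $\re\ell_{z/2}(z)>0$, so $G(E)$ is covered by finitely many half-spaces $\{\re\ell_{a_i}>0\}$ with $|a_i|>1$, $i=1,\dots,m$. Put
\[
u_k=\prod_{i=1}^m p_k\circ\ell_{a_i}\circ G,\qquad f_k=q+u_k(h-q).
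\]
By \eqref{runge}, $u_k\to1$ uniformly on $K$. At a point of $E$, each factor of $u_k$ tends to $0$ or $1$, and at least one tends to $0$. Hence $f_k\to h$ uniformly on $K$ and $f_k\to q$ pointwise on $E$. The latter gives
\[
\limsup_{k\to\infty}\rho(f_k\circ\gamma_j,q\circ\gamma_j)\leq\mu\big(\gamma_j^{-1}(D\setminus E)\big),
\]
and \eqref{choice} shows that $f_k\in B(q,n)$ for all large $k$.
\end{proof}

\begin{proof}[End of the proof of Theorem B]
Let $\Phi$ be a non-constant entire function on $\C^d$. The map $u\mapsto\Phi\circ u$ from $L^0_d$ to $L^0_1$ is continuous. Its range contains all simple functions with values in the dense set $\Phi(\C^d)$, and so is dense. Thus $\Phi\circ f\in\cW$ for every $f\in\cW_d$. The elements of $\cW$ are unbounded, since they approximate all constants. Proposition \ref{linear} now applies to $\cX_d=\cW_d$.
\end{proof}

\subsubsection*{A concluding remark}
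If $f\in\cV$, then $\re f$ is unbounded above on every finite length path to $bD$, and no level set of $f$ contains such a path. For $N\geq2$, the non-empty regular level sets of $f$ are therefore complete closed complex hypersurfaces of $D$. Lemma \ref{main} and the proof of Theorem \ref{resA} thus also give a short proof of the existence of such hypersurfaces, which was Globevnik's answer \cite{G1,G2} to a question of Yang.

\begin{thebibliography}{99}

\bibitem{Ala} A. Alarc\'on, \emph{The Yang problem for complete bounded complex submanifolds: a survey}, arXiv:2212.08521.

\bibitem{AF} A. Alarc\'on, F. Forstneri\v c, \emph{Complete nonsingular holomorphic foliations on Stein manifolds}, arXiv:2305.06030.

\bibitem{AGL} A. Alarc\'on, J. Globevnik, F. J. L\'opez, \emph{A construction of complete complex hypersurfaces in the ball with control on the topology}, J. Reine Angew. Math. 751 (2019), 289--308.

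\bibitem{Aron} R. M. Aron, L. Bernal-Gonz\'alez, D. Pellegrino, J. B. Seoane-Sep\'ulveda, \emph{Lineability: the search for linearity in mathematics}, CRC Press, 2016.

\bibitem{Bay} F. Bayart, \emph{Universal radial limits of holomorphic functions}, Glasg. Math. J. 47 (2005), 261--267.

\bibitem{BP} J. B\`es, D. Papathanasiou, \emph{Algebrable sets of hypercyclic vectors for convolution operators}, Israel J. Math. 238 (2020), 91--119.

\bibitem{BGP} A. Boivin, P. M. Gauthier, P. V. Paramonov, \emph{Approximation on closed sets by analytic or meromorphic solutions of elliptic equations and applications}, Canad. J. Math. 54 (2002), 945--969.

\bibitem{CK0} S. Charpentier, \L. Kosi\'nski, \emph{Construction of labyrinths in pseudoconvex domains}, Math. Z. 296 (2020), 1021--1025.

\bibitem{CK} S. Charpentier, \L. Kosi\'nski, \emph{Wild boundary behaviour of holomorphic functions in domains of $\C^N$}, Indiana Univ. Math. J. 70 (2021), 2351--2367; arXiv:1907.05455.

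\bibitem{CMM} S. Charpentier, M. Manolaki, K. Maronikolakis, \emph{Invariance of Abel universality under composition and applications}, arXiv:2401.02367.

\bibitem{DFW} K. Diederich, J. E. Forn\ae ss, E. F. Wold, \emph{Exposing points on the boundary of a strictly pseudoconvex or a locally convexifiable domain of finite 1-type}, J. Geom. Anal. 24 (2014), 2124--2134.

\bibitem{G1} J. Globevnik, \emph{A complete complex hypersurface in the ball of $\C^N$}, Ann. of Math. (2) 182 (2015), 1067--1091.

\bibitem{G2} J. Globevnik, \emph{Holomorphic functions unbounded on curves of finite length}, Math. Ann. 364 (2016), 1343--1359.

\bibitem{GS} J. Globevnik, E. L. Stout, \emph{Holomorphic functions with highly noncontinuable boundary behavior}, J. Analyse Math. 41 (1982), 211--216.

\bibitem{Horm} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

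\bibitem{Nad} N. Nadirashvili, \emph{Hadamard's and Calabi--Yau's conjectures on negatively curved and minimal surfaces}, Invent. Math. 126 (1996), 457--465.

\bibitem{Rudin} W. Rudin, \emph{Real and complex analysis}, 3rd ed., McGraw-Hill, 1987.

\end{thebibliography}

\end{document}
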